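\documentclass{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[equation]{Remark}
\newtheorem{Exa}[equation]{Example}

\newcommand{\n}{\mathsf{n}}
\newcommand{\uG}{\underline{G}}
\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Local densities of lattices with additional structure]
{Group schemes and local densities of quadratic lattices with arbitrary additional structure}
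\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local factors of a mass formula are volumes of automorphism groups of lattices. They are known for a single quadratic form over a finite extension of $\mathbb{Q}_p$. We determine them for a lattice carrying any finite collection of quadratic forms, bilinear forms, endomorphisms and congruence conditions, over any non-archimedean local field. The formula comes from a structure theorem for the special fiber of the smooth integral model: its maximal reductive quotient is a product of classical groups and of a finite \'etale group computed by one additive map. We work out two cases completely. The first is the component group for a single quadratic form over any discrete valuation ring of residue characteristic $2$. The second is the dyadic density of a sum of squares with the regular action of any finite group.
\end{abstract}

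\maketitle

\section{Introduction}

\subsection{The problem and the results}
The Smith--Minkowski--Siegel formula becomes explicit only when its local densities are known. For a quadratic lattice over $\mathbb{Z}_p$ they were found by Pall \cite{P}, Watson \cite{Wa}, and Conway and Sloane \cite{CS}. Gan and Yu \cite{GY} obtained them in odd residue characteristic by counting points on the special fiber of a smooth integral model. Cho carried out this program over unramified extensions of $\mathbb{Q}_2$, for quadratic lattices \cite{C1} and ramified hermitian lattices \cite{C2}. He later gave a uniform construction of the model and conjectured the shape of its special fiber \cite{C3}. Recently Cho, Lee and Lee \cite{CLL} proved that conjecture and found a closed formula for every quadratic lattice over every finite extension of $\mathbb{Q}_2$.

These works treat one form over a maximal order. Their computations rest on Jordan splittings, and \cite{CLL} also uses a factorization into isometries $g$ with $g-1$ of rank at most two. Mass formulas have a much wider range. For example, Morales \cite{M} extended Siegel's formula to lattices with a group action. For such lattices, for hermitian lattices over non-maximal orders, and for systems of forms, neither tool is available in general.

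Here we solve the local problem in all these situations at once. We consider triples $\mathcal{L}=(L,Q,E)$, where $L$ is a lattice over a discrete valuation ring $A$, $Q$ is a vector-valued quadratic map on $L$, and $E$ is any subalgebra of $\End_A(L)$, with or without unit. The automorphisms of $\mathcal{L}$ are the isometries of $Q$ lying in $1+E$. We make no assumption of nondegeneracy or semisimplicity, and none on the characteristic or ramification of $A$.

To $\mathcal{L}$ we attach an algebra with involution $T$, from which the smooth model $\uG$ is built. Theorem \ref{structure} shows that, over a perfect residue field $\kappa$, the maximal reductive quotient of the special fiber is $\prod_i G_i\times \Phi$. There is one classical group $G_i$ for each simple factor of the algebra with involution $T\otimes\kappa$ modulo its radical. The group $\Phi$ is the component group of the kernel of an explicit additive map $\wp$ between $\kappa$-vector spaces. If $\kappa$ has $f$ elements, the local density is
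\[
\beta_{\mathcal{L}}=f^{N}\cdot \sharp\Coker\wp\cdot\prod_i f^{-\dim G_i}\,\sharp G_i(\kappa),
\]
where $N$ is the difference of the lengths of two explicit $A$-modules (Theorem \ref{density}). These statements extend Theorems 4.12 and 5.2 of \cite{C1} to every $\mathcal{L}$. For a single quadratic form $\Phi$ is constant \cite{CLL}, but in general every finite \'etale group killed by $2$ occurs (Remark \ref{any}).

In this generality $T$ is the result of finitely many kernel computations, and we do not claim an expression for it in classical invariants. We evaluate $T$, the $G_i$ and the component group in closed form in two cases. Theorem \ref{single} treats one quadratic form with nondegenerate polar form over any discrete valuation ring of residue characteristic $2$. It includes equal characteristic and imperfect residue fields, which are not covered by \cite{CLL}, and it exhibits all characters of the component group as parities of lengths. Theorem \ref{group} gives the density of $\sum_{\gamma\in\Gamma}x_\gamma^2$ with its action of an arbitrary finite group $\Gamma$, over any finite extension of $\mathbb{Q}_2$.

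Section 2 introduces the algebras that we use. We construct $\uG$ in Section 3, analyze its special fiber in Section 4, and deduce the density formula in Section 5. Sections 6 and 7 contain the two explicit cases. One lemma of Section 6 is proved in the Appendix.

\subsection{Sources of the methods}
The descending sequence of Section 3 is due to Cho \cite{C3} for classical lattices; we show that it works for every $\mathcal{L}$. The adjoint algebra of a system of forms and reduction modulo the radical are standard tools \cite{BF, QSS}. Our form algebras are relatives of Bak's form rings \cite{B} and Voronetsky's odd form algebras \cite{V}. Serre \cite{S} studied unitary groups of algebras with involution over fields of characteristic $2$, including group algebras, and showed that their component groups are elementary abelian. In Section 6, the integral factorization by Wall forms and the relations among reflections appear in \cite{CLL} for finite extensions of $\mathbb{Q}_2$. There, further relations are excluded by Gauss sums. We use instead a version for modules of the parity argument for three Lagrangian subspaces in \cite[Section 2]{KMR}.

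\section{Structured lattices and notations}

\subsection{Notations}
Let $A$ be a discrete valuation ring with uniformizer $\pi$, fraction field $F$ and residue field $\kappa$. A lattice is a free $A$-module of finite rank. For a commutative $A$-algebra $R$ we write $X_R=X\otimes_AR$. We call $R$ \emph{ind-smooth} if it is a filtered colimit of smooth $A$-algebras. Examples are $F$, the strict henselization $A^{sh}$, and the local rings of smooth $A$-schemes.

A map $Q$ between modules is \emph{quadratic} if $Q(av)=a^2Q(v)$ and its polar form $b(v,w)=Q(v+w)-Q(v)-Q(w)$ is bilinear. Such maps form a module $\Quad(L,W)$, and they extend uniquely under base change. Apart from base rings, algebras need not have a unit. For $x$ in such an algebra, $1+x$ is taken after adjoining one.

\begin{Def}
A \emph{structured lattice} $\mathcal{L}=(L,Q,E)$ consists of a quadratic map $Q:L\to W$ between lattices and a submodule $E\subset\End_A(L)$ closed under multiplication. Its naive automorphism group scheme is given by
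\[
\uG'(R)=\{1+x : x\in E_R,\ 1+x \text{ is invertible},\ Q\circ(1+x)=Q\}.
\]
\end{Def}

For flat $R$, this is the group of all isometries of $L_R$ lying in $1+E_R$. Indeed, if $g=1+x\in\mathrm{GL}(L_R)$, then $g^{-1}-1=-xg^{-1}\in E_R$ by the Cayley--Hamilton theorem.

\begin{Exa}\label{examples}
\begin{enumerate}
\item[a)] Taking $W=A^m$ and $E=\End_A(L)$ gives a system of $m$ quadratic forms.
\item[b)] We may require the elements of $E$ to commute with given endomorphisms, for instance with a group or an order acting on $L$.
\item[c)] We may impose conditions $xM\subset M'$ for submodules $M,M'$ of $L_F$. This gives stabilizers of sublattices and of vectors, and congruence subgroups.
\item[d)] A bilinear map $h:M\times M\to W$ is encoded by $L=M\oplus M$ and $Q(v,w)=h(v,w)$, with $E$ acting diagonally. Together with b), this covers sesquilinear forms over any order with involution.
\end{enumerate}
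\end{Exa}

\begin{Lem}\label{basechange}
Let $\phi:X\to Y$ be a quadratic map of $A$-modules which is additive. Then $\Ker\phi$ is a submodule, and $\Ker(\phi_R)=(\Ker\phi)_R$ for every ind-smooth $R$.
\end{Lem}

\begin{proof}
The first claim is clear. Since $2\phi(x)=\phi(2x)=4\phi(x)$, we have $2\phi=0$. We may assume that $R$ is smooth and, by flatness, that $\phi$ is injective and its image spans $Y$. Then $X$ and $Y$ are modules over $A_0=A/2A$, and $\phi$ is a linear injection of $X$ into the Frobenius pushforward of $Y$. Put $R_0=R/2R$ and let $R_0^{(2)}$ be its Frobenius twist over $A_0$. Then $\phi_R$ is the composite
\[
X\otimes_{A_0} R_0\longrightarrow Y\otimes_{A_0} R_0^{(2)}\longrightarrow Y\otimes_{A_0} R_0 .
\]
The first map is injective because $R_0$ is flat. The second is injective because the relative Frobenius of a smooth algebra is faithfully flat.
\end{proof}

\subsection{Form algebras}

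\begin{Def}
A \emph{form algebra} over $A$, or over a field, consists of an algebra $\Lambda$ with a linear involution $*$ and a module $H$, both free of finite rank, with the following maps: linear maps $\tau:\Lambda\to H$ and $\iota:H\to\Lambda$, a quadratic map $\n:\Lambda\to H$, and a map $(h,y)\mapsto h\cdot y$ from $H\times\Lambda$ to $H$ which is linear in $h$ and quadratic in $y$. We require
\begin{gather}
\tau(x^*)=\tau(x),\qquad \iota\tau(x)=x+x^*,\qquad \tau(x)\cdot y=\tau(y^*xy),\label{F1}\\
\n(x+y)=\n(x)+\n(y)+\tau(x^*y),\qquad \iota\n(x)=x^*x,\qquad \n(x)\cdot y=\n(xy).\label{F2}
\end{gather}
We put $\rho=\tau+\n$. The form algebra is \emph{even} if $\tau$ is surjective. A $*$-stable subalgebra $X$ is \emph{even} if $\n(X)\subset\tau(X)$; in that case $(X,\tau(X))$ is an even form algebra.
\end{Def}

These identities persist under base change. By \eqref{F2}, we have $2\n(x)=\tau(x^*x)$, and evenness of a $*$-subalgebra can be tested on a spanning set.

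The form algebra of $\mathcal{L}$ is defined by
\[
\Lambda=\{x=(x',x'')\in E\times E^{\mathrm{op}} : b(x'v,w)=b(v,x''w) \text{ for all } v,w\in L\}
\]
and $H=\Quad(L,W)\oplus\Lambda$. The involution exchanges $x'$ and $x''$, the map $\iota$ is the second projection, and
\begin{gather*}
\tau(x)=\bigl(v\mapsto b(x'v,v),\ x+x^*\bigr),\qquad \n(x)=(Q\circ x',\ x^*x),\\
(q,z)\cdot y=(q\circ y',\ y^*zy).
\end{gather*}
The axioms follow by substitution. We have
\[
\rho(x)=\bigl(Q\circ(1+x')-Q,\ (1+x)^*(1+x)-1\bigr).
\]
So, for flat $R$, the map $g\mapsto(g-1,g^{-1}-1)$ gives an identification
\begin{equation}\label{naive}
\uG'(R)=\{x\in\Lambda_R:\rho(x)=0\},
\end{equation}
under which inversion becomes $x\mapsto x^*$. If $b$ is nondegenerate on $L_F$, the second components of $x$, $\tau(x)$ and $\n(x)$ are determined by the first, and we omit them.

\section{The smooth integral model}

\subsection{The group scheme of an even algebra}
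Let $(X,H)$ be an even form algebra. Let $G(X)$ be the closed subscheme of the affine space $X$ defined by $\rho(x)=0$.

\begin{Prop}\label{smooth}
The law $x\circ y=x+y+xy$ makes $G(X)$ a smooth affine group scheme, with inverse $x\mapsto x^*$ and Lie algebra $\Ker\tau$.
\end{Prop}

\begin{proof}
For $u=1+y$ put $h\cdot u=h+\tau(\iota(h)y)+h\cdot y$. Then $\tau(x)\cdot u=\tau(u^*xu)$, so this is a right action, and $\n(x)\cdot u=\n(xu)$. Since $x\circ y=xu+y$, we obtain
\begin{equation}\label{cocycle}
\rho(x\circ y)=\rho(x)\cdot(1+y)+\rho(y).
\end{equation}
Suppose that $\rho(x)=0$. Applying $\iota$ gives $x^*\circ x=0$. In an algebra of finite rank this implies $x\circ x^*=0$, so $\rho(x^*)=0$ by \eqref{cocycle}. Thus $G(X)$ is a group scheme. The differential of $\rho$ at $x$ is $y\mapsto\tau((1+x)^*y)$. It is surjective because $1+x$ is invertible, so $G(X)$ is smooth by the Jacobian criterion.
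\end{proof}

\subsection{Construction of $T$}
Let $\Lambda$ be the form algebra of $\mathcal{L}$. Put $\Lambda_0=\Lambda$ and
\[
\Lambda_{m+1}=\{x\in\Lambda_m : \n(x),\ \n(x^*)\in\tau(\Lambda_m)\}.
\]
If $\Lambda_m$ is a $*$-subalgebra, then $\n:\Lambda_m\to H/\tau(\Lambda_m)$ is additive and its kernel is a right ideal of $\Lambda_m$, by \eqref{F1} and \eqref{F2}. Hence $\Lambda_{m+1}$ is a $*$-subalgebra. By Lemma \ref{basechange}, the sequence commutes with ind-smooth base change.

\begin{Lem}
The sequence $(\Lambda_m)$ is eventually constant. Its limit $T$ is the largest even subalgebra of $\Lambda$, and $2\Lambda\subset T$.
\end{Lem}

\begin{proof}
By induction, every even subalgebra lies in every $\Lambda_m$. The subalgebra $2\Lambda$ is even, since $\n(2x)=\tau(2x^*x)$. Choose $m$ such that $X=\Lambda_m$ and $\Lambda_{m+1}$ have the same rank. Then $\pi^c\n(X)\subset\tau(X)$ for some $c\geq0$, so $\pi^cX$ is even. All later terms lie between $\pi^cX$ and $X$, so the sequence stabilizes. Its limit is even by definition.
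\end{proof}

When $F$ has characteristic $0$, the number of steps is therefore at most $\len(\Lambda/2\Lambda)$.

\subsection{The group scheme $\uG$}
Put $\uG=G(T)$ and $K=\Ker(\tau|_T)$. Let $G$ and $\tilde G$ be the generic and special fibers of $\uG$.

\begin{Thm}\label{model}
The affine group scheme $\uG$ is smooth with Lie algebra $K$. The homomorphism $\uG\to\uG'$, $x\mapsto 1+x'$, is bijective on $R$-points for every ind-smooth $A$-algebra $R$.
\end{Thm}

\begin{proof}
The first claim is Proposition \ref{smooth}. Suppose that $x\in(\Lambda_m)_R$ and $\rho(x)=0$. Then $\n(x)=-\tau(x)$ and $\n(x^*)=-\tau(x^*)$, so $x\in(\Lambda_{m+1})_R$ by Lemma \ref{basechange}. Hence the set \eqref{naive} lies in $T_R$, and it equals $\uG(R)$ by flatness.
\end{proof}

By Yoneda's lemma this property characterizes $\uG$. It also shows that $G=\uG'_F$ whenever $\uG'_F$ is smooth, which is automatic in characteristic $0$. In examples it is convenient to replace $T$ by a smaller algebra.

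\begin{Lem}\label{sufficient}
Let $T'\subset T$ be an even subalgebra of the same rank. Assume that the set \eqref{naive} lies in $T'_R$ whenever $R$ is an ind-smooth discrete valuation ring with uniformizer $\pi$. Then $G(T')=\uG$, so $T'$ may replace $T$ in all that follows.
\end{Lem}

\begin{proof}
In a basis of $T'$, the tautological point of $\uG$ has coordinates in $A[\uG][1/\pi]$. By assumption they have no pole at the generic points of $\tilde G$, so they lie in $A[\uG]$. This gives a morphism $\uG\to G(T')$. It is inverse to $G(T')\to\uG$ over $F$, and hence over $A$ by flatness.
\end{proof}

\section{The special fiber}

We have $\tilde G=G(T\otimes\kappa)$. In this section only, $(T,H)$ denotes an arbitrary even form algebra over a perfect field $k$, and $K=\Ker\tau$. The results apply to $\tilde G$ if $\kappa$ is perfect, and to $\tilde G_{\bar\kappa}$ in all cases.

\subsection{The classical quotients}
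Let $J$ be the largest nilpotent ideal of $T$. Write $T/J=\prod_iD_i$, where the $D_i$ are simple as algebras with involution. Let $x_i\in D_i$ be the image of $x\in T$, and let $k_i$ be the field of central elements of $D_i$ fixed by $*$.

Choose an idempotent $e=e^*$ of $T$ lifting the unit of $T/J$. If $x$ is any lift of the unit, a suitable polynomial in $xx^*$ will do. Since $\n(e)=\n(e)\cdot e$, we have $\n(e)=\tau(a)$ with $a\in eTe$. Then $a+a^*=e$ and
\begin{equation}\label{unital}
\n(x)=\tau(x^*ax)\qquad (x\in eTe).
\end{equation}
In particular $eTe$ is even.

The space $K$ is stable under $x\mapsto y^*xy$, so its image in $T/J$ is a product of subspaces $K_i\subset D_i$. Hence $H/\tau(J)=\bigoplus_iH_i$ with $H_i=D_i/K_i$. Write $\tau_i,\n_i:T\to H_i$ and $\iota_i:H_i\to D_i$ for the induced maps. By \eqref{unital}, $(D_i,H_i)$ is an even form algebra, as a quotient of $eTe$. Put $U_i=G(D_i)$, regarded as a subgroup of $D_i^\times$. By \eqref{F1},
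\[
\mathrm{Alt}_i:=\{y-y^* : y\in D_i\}\ \subset\ K_i\ \subset\ \mathrm{Skew}_i:=\{y\in D_i: y+y^*=0\}.
\]
There are two cases.

\begin{enumerate}
\item[(1)] Suppose that $K_i=\mathrm{Skew}_i$. Then $\iota_i$ is injective and $U_i=\{u:u^*u=1\}$. Since $1=a_i+a_i^*$, the group $U_i$ is the Weil restriction from $k_i$ of a form of $\mathrm{GL}_m$, of $\mathrm{Sp}_{2m}$, or, only when $\mathrm{char}\,k\neq2$, of $\mathrm{O}_m$. Applying $\iota_i$ shows that $\n_i(x)=\tau_i(x^*ax)$ for all $x\in T$. We put $\nu_i=0$.

\item[(2)] Suppose that $K_i\neq\mathrm{Skew}_i$. No central $c$ satisfies $c+c^*=1$, since otherwise $\mathrm{Alt}_i=\mathrm{Skew}_i$. So $\mathrm{char}\,k=2$ and $D_i$ is central simple over $k_i$, of exponent at most $2$. As $k_i$ is perfect, $D_i=\End_{k_i}(V_i)$. The involution is adjoint to a nondegenerate form $b_i$, which is alternating because $1=a_i+a_i^*$.

The map $y\mapsto(v\mapsto b_i(yv,v))$ identifies $D_i/\mathrm{Alt}_i$ with $\Quad(V_i,k_i)$, and $\mathrm{Skew}_i/\mathrm{Alt}_i$ with the squares of linear forms. Any nonzero square yields all the others by linear substitution. Therefore $K_i=\mathrm{Alt}_i$ and $H_i=\Quad(V_i,k_i)$. The form $q_i=\n_i(e)$ has polar form $b_i$, and $U_i=\Res_{k_i/k}\mathrm{O}(V_i,q_i)$.

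For $x\in T$, the form $\n_i(x)-q_i\circ x_i$ is killed by $\iota_i$. So there is a unique $\nu_i(x)\in V_i^\vee$ with
\begin{equation}\label{nu}
\n_i(x)=q_i\circ x_i+\nu_i(x)^2 .
\end{equation}
\end{enumerate}

By \eqref{F2}, each $\nu_i$ is $k$-linear, and
\begin{equation}\label{nurule}
\nu_i(xy)=\nu_i(x)\circ y_i,\qquad \nu_i(eT)=0,\qquad \nu_i(TJ)=0.
\end{equation}
Put $\nu=(\nu_i)_i$. Extending the terminology of \cite{CS, C1}, we call $i$ \emph{bound} if $\nu_i\neq0$, and \emph{free} otherwise. Since $T=eTe+J$, the index $i$ is bound exactly when $\n_i(J)\neq0$. Put
\[
G_i=\begin{cases}
U_i & \text{if $i$ is free},\\
\Res_{k_i/k}\mathrm{SO}(V_i\oplus k_i,\ q_i(v)+t^2) & \text{if $i$ is bound}.
\end{cases}
\]
In the bound case $G_i$ is connected, of dimension $\dim_kK_i+\dim_kV_i$. Define
\[
\varphi_i(x)=1+x_i\quad(i \text{ free}),\qquad
\varphi_i(x)=\begin{pmatrix}1+x_i&0\\ \nu_i(x)&1\end{pmatrix}\quad(i\text{ bound}).
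\]
By \eqref{nurule}, these maps are multiplicative for the law $\circ$. For bound $i$, \eqref{nu} shows that $\varphi_i(x)$ changes the form $q_i(v)+t^2$ by $\tau_i(x)+\n_i(x)$. So $G(T)$ maps to the orthogonal group. Being smooth, it maps to the reduced subgroup $\mathrm{SO}$. We obtain a homomorphism
\[
\varphi=\prod_i\varphi_i:G(T)\longrightarrow\prod_iG_i .
\]
Finally, put
\[
P=\{x\in J:\n(x),\ \n(x^*)\in\tau(J)\}=\{x\in J:\nu(x)=\nu(x^*)=0\}.
\]
By \eqref{nurule}, $P$ is a $*$-stable ideal of $T$ containing $J^2$.

\begin{Prop}\label{kernel}
The ideal $P$ is even. The homomorphism $\varphi$ is smooth, and its kernel is the unipotent group $G(P)$.
\end{Prop}

\begin{proof}
For $y\in J$ put $w_y=(1-e)ye$. By \eqref{nurule}, $\nu(w_y)=\nu(y)$ and $\nu(w_y^*)=0$. Also $w_y-w_y^*\in K\cap J$.

Let $x\in P$, and write $\n(x)=\tau(y)$ with $y\in J$. Then $y+y^*=x^*x\in J^2$, so $\nu(y^*)=-\nu(y)$. Hence $y-w_y+w_y^*$ lies in $P$, and its image under $\tau$ is $\n(x)$. So $P$ is even.

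A point $x$ of $G(T)$ lies in $\Ker\varphi$ exactly when $x$ is a point of $J$ with $\nu(x)=0$. The same then holds for its inverse $x^*$. Thus $\Ker\varphi=G(P)$, which is unipotent because $P$ is nilpotent.

The differential of $\varphi$ sends $x\in K$ to $(x_i,\nu_i(x))_i$. The map $K\to\prod_i K_i$ is onto by definition. The elements $w_y-w_y^*$ show that $\nu(K\cap J)=\nu(J)$. Now $\nu(J)$ is a right $T/J$-submodule of $\bigoplus_{i\text{ bound}}V_i^\vee$ with nonzero projection to each summand. The summands are simple and pairwise non-isomorphic, so $\nu(J)$ is the whole sum. Hence $d\varphi$ has rank $\sum_i\dim G_i$, and $\varphi$ is smooth.
\end{proof}

\subsection{The component group of the kernel}

\begin{Lem}\label{triangular}
Let $X\subset T$ be an even subalgebra. Let $I=I_1\supset I_2\supset\cdots\supset I_r=0$ be $*$-stable ideals of $X$ with $I\cdot I_j\subset I_{j+1}$ and $\n(I_j)\subset\tau(I_{j+1})$. Then $G(I)$ is isomorphic to an affine space as a variety. Moreover, over $\bar k$, every $x\in X$ with $1+x$ invertible and $\rho(x)\in\tau(I)$ is congruent modulo $I$ to a point of $G(X)$.
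\end{Lem}

\begin{proof}
Choose a linear section $\sigma:\tau(I)\to I$ of $\tau$ with $\sigma(\tau(I_j))\subset I_j$ for all $j$. Put $\theta(y)=y+\sigma\n(y)$, so that $\rho=\tau\circ\theta$ on $I$. For $y\in I$ and $z\in I_j$,
\[
\theta(y+z)-\theta(y)-z=\sigma\bigl(\n(z)+\tau(y^*z)\bigr)\in I_{j+1}.
\]
So $\theta$ is a triangular automorphism of the affine space $I$. Hence $G(I)\cong K\cap I$, and $\rho:I\to\tau(I)$ is onto. Given $x$, choose $y\in I$ with $\rho(y)=-\rho(x)\cdot(1+x)^{-1}$. Then $\rho(y\circ x)=0$ by \eqref{cocycle}.
\end{proof}

We apply the lemma twice. First take $X=eTe$ and $I_j=(eJe)^j$, which is allowed by \eqref{unital}. Acting by $e$ shows that $\tau(eTe)\cap\tau(J)=\tau(eJe)$. Therefore
\begin{equation}\label{levi}
G(eTe)\longrightarrow\prod_iU_i\quad\text{is surjective with connected kernel.}
\end{equation}

Next take $X=P$ and $I_j=P^{j+1}$. For $x\in P$ and $y\in P^j$, write $\n(x)=\tau(z)$ with $z\in P$. Then $\n(xy)=\tau(y^*zy)\in\tau(P^{2j+1})$. By \eqref{F2} it follows that $\n(P^{j+1})\subset\tau(P^{j+2})$ for $j\geq1$, so the hypotheses hold. In particular $\rho$ induces a homomorphism of vector groups
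\[
\wp=\tau+\n:\ P/P^2\longrightarrow\tau(P)/\tau(P^2).
\]
It is smooth and surjective, since its differential is $\tau$. By the lemma, $G(P)\to\Ker\wp$ is surjective with connected kernel $G(P^2)$. We define
\[
\Phi=\pi_0(\Ker\wp)=\pi_0(G(P)).
\]
If $\mathrm{char}\,k\neq2$, then $\n(x)=\frac12\tau(x^*x)$, so $\wp$ is linear and $\Phi$ is trivial. If $\mathrm{char}\,k=2$, then $\Phi$ is killed by $2$, and we now find its characters.

Call a linear form $\ell$ on $P$ \emph{admissible} if $\ell(z)=\ell(x)^2$ for all $x,z\in P$ with $\tau(z)=\n(x)$.

\begin{Lem}\label{characters}
Let $k$ be algebraically closed of characteristic $2$. Restriction to $G(P)$ identifies the group of admissible forms with $\mathrm{Hom}(\Phi,\Zt)$. Every admissible form is $*$-invariant and vanishes on $TP+PT$.
\end{Lem}

\begin{proof}
A form $\ell$ is admissible exactly when $\ell=\lambda\tau$ and $\ell^2=\lambda\n$ for a linear form $\lambda$ on $\tau(P)$. Then $\ell$ is $*$-invariant, and polarizing gives $\ell(P^2)=0$. For $y\in T$ and $x\in P$ we have $\n(yx)=\n(y)\cdot x\in\tau(x^*Tx)\subset\tau(P^2)$. So $\ell(TP)=0$, and hence $\ell(PT)=0$.

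Since $\ell+\ell^2=\lambda\wp$, the form $\ell$ maps $\Ker\wp$ to $\mathbb{F}_2$. If it vanishes there, then $\ell=\eta\wp$ for an additive polynomial $\eta$. Then $\lambda=\eta+\eta^2$, and comparing degrees gives $\eta=0$.

Conversely, a character $\Ker\wp\to\Zt\subset\mathbb{G}_a$ extends to an additive polynomial $\xi$ on $P/P^2$, because homomorphisms to $\mathbb{G}_a$ extend from closed subgroups of vector groups \cite[IV, \S3, 6.7]{DG}. Then $\xi+\xi^2=\mu\wp$ with $\mu$ additive. As $k$ is perfect, we can write $\mu=\lambda+\eta+\eta^2$ with $\lambda$ linear and $\eta$ additive. The polynomial $\ell=\xi+\eta\wp$ extends the same character, and $\ell+\ell^2=\lambda\tau+\lambda\n$. By degrees $\ell$ is linear. Comparing homogeneous parts shows that it is admissible.
\end{proof}

\subsection{The maximal reductive quotient}

\begin{Thm}\label{structure}
The unipotent radical of $G(T)$ is $G(P)^\circ$, and there is an isomorphism of $k$-groups
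\[
G(T)/G(P)^\circ\ \cong\ \prod_iG_i\times\Phi
\]
whose first component is $\varphi$. If $k$ is finite with $f$ elements, then
\[
f^{-\dim G(T)}\,\sharp G(T)(k)=\sharp\Coker\wp\cdot\prod_if^{-\dim G_i}\,\sharp G_i(k),
\]
where $\Coker\wp$ is the cokernel of $\wp$ on $k$-points.
\end{Thm}

\begin{proof}
Put $\bar G=G(T)/G(P)^\circ$. By Proposition \ref{kernel}, $\bar G\to\prod_i G_i$ is \'etale with kernel $\Phi$. In particular $\bar G^\circ$ is reductive. Conjugation by $G(T)$ is trivial on $P/(TP+PT)$, so $\Phi$ is central in $\bar G$ by Lemma \ref{characters}. Now $\Phi$ is nontrivial only in characteristic $2$, where the center of a connected reductive group has no point of order $2$. Hence $\Phi\cap\bar G^\circ$ is trivial and $\bar G^\circ\cong\prod_i G_i^\circ$.

Let $C$ be the kernel of $G(eTe)\to\prod_{i\text{ bound}}U_i$. The groups $G_i$ with $i$ bound are connected, so \eqref{levi} shows that $\pi_0(C)\to\pi_0(\prod_i G_i)$ is an isomorphism. Let $M$ be the open subgroup of $\bar G$ generated by $\bar G^\circ$ and the image of $C$. Then $M\to\prod_i G_i$ is an isomorphism on identity components and on component groups, so it is an isomorphism. Thus $\bar G=M\times\Phi$.

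Now let $k$ be finite. A smooth connected unipotent group of dimension $r$ has $f^r$ points and trivial first Galois cohomology. This gives the formula with $\sharp\Phi(k)$ in place of $\sharp\Coker\wp$. It also gives $\sharp(\Ker\wp)(k)=f^r\,\sharp\Phi(k)$, where $r=\dim P/P^2-\dim\tau(P)/\tau(P^2)$. Counting in the source and target of $\wp$ gives $\sharp(\Ker\wp)(k)=f^r\,\sharp\Coker\wp$.
\end{proof}

\section{Volume forms and the local density formula}

Let $A$ be complete, with $\sharp\kappa=f$ finite. We return to the notation of Section 3 and put $d=\dim G$. Let $G_i$ and $\wp$ be attached to $T\otimes\kappa$.

When $\uG'_F$ is smooth, the \emph{local density} of $\mathcal{L}$ is
\[
\beta_{\mathcal{L}}=\lim_{r\to\infty}f^{-rd}\,\sharp\uG'(A/\pi^rA).
\]
For a symmetric bilinear form, encoded as in Example \ref{examples} d), this is twice the density defined in \cite[(1.1)]{CLL}. Consider the linear map
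\[
\delta:E\to\Quad(L,W),\qquad \delta(x)(v)=b(xv,v).
\]
Its kernel $\mathfrak{g}$ is then a lattice in $\mathrm{Lie}(G)$, and it contains $K$ through $x\mapsto x'$. Let $t$ be the length of the torsion submodule of $\Coker\delta$.

\begin{Lem}\label{limit}
Suppose that $\uG'_F$ is smooth, and let $\omega$ be a nonzero left invariant volume form on $G$. Then $\beta_{\mathcal{L}}=f^{t}\vol_\omega(\uG'(A))/\vol_\omega(\mathfrak{g})$.
\end{Lem}

\begin{proof}
The generic fiber is smooth. So, by \cite[Th\'eor\`eme 1]{E}, there is $c$ such that for large $r$ every point of $\uG'(A/\pi^rA)$ is congruent modulo $\pi^{r-c}$ to an $A$-point. Enlarge $c$ so that $\pi^c$ kills the torsion of $\Coker\delta$, and take $r>2c$.

Put $\Delta_m=\uG'(A)\cap(1+\pi^mE)$. The homomorphism $\uG'(A/\pi^rA)\to\uG'(A/\pi^{r-c}A)$ has image $\uG'(A)/\Delta_{r-c}$. Its kernel is isomorphic to the kernel of $\delta$ modulo $\pi^c$, which has order $f^{cd+t}$. For large $m$, the implicit function theorem gives $\vol_\omega(\Delta_m)=f^{-md}\vol_\omega(\mathfrak{g})$. Multiplying the orders of the image and the kernel proves the lemma.
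\end{proof}

\begin{Thm}\label{density}
Let $\mathcal{L}$ be any structured lattice over the ring of integers of a non-archimedean local field, and let $\omega$ be a nonzero left invariant volume form on $G$. Then
\[
\vol_\omega(\uG'(A))=\vol_\omega(K)\cdot\sharp\Coker\wp\cdot\prod_if^{-\dim G_i}\,\sharp G_i(\kappa).
\]
If $\uG'_F$ is smooth, in particular if $F$ has characteristic $0$, then
\[
\beta_{\mathcal{L}}=f^N\cdot\sharp\Coker\wp\cdot\prod_if^{-\dim G_i}\,\sharp G_i(\kappa),\qquad N=t-\len(\mathfrak{g}/K).
\]
\end{Thm}

\begin{proof}
By Theorem \ref{model}, $\uG'(A)=\uG(A)$, and $\uG$ is smooth with Lie algebra $K$. Weil's formula for smooth schemes (see \cite[Section 3]{GY}) gives $\vol_\omega(\uG(A))=\vol_\omega(K)f^{-d}\,\sharp\tilde G(\kappa)$. Now apply Theorem \ref{structure} and Lemma \ref{limit}.
\end{proof}

\begin{Rmk}\label{table}
With $f_i=\sharp k_i$, the factors of the product are as follows.
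\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c}
\text{group over }k_i & f^{-\dim G_i}\,\sharp G_i(\kappa)\\ \hline
\mathrm{GL}_m & \prod_{j=1}^m(1-f_i^{-j})\\
\mathrm{U}_m & \prod_{j=1}^m(1-(-f_i)^{-j})\\
\mathrm{Sp}_{2m},\ \mathrm{SO}_{2m+1} & \prod_{j=1}^m(1-f_i^{-2j})\\
\mathrm{O}^{\pm}_{2m} & 2(1\mp f_i^{-m})\prod_{j=1}^{m-1}(1-f_i^{-2j})\\
\mathrm{O}_{2m+1}\ (f\text{ odd}) & 2\prod_{j=1}^m(1-f_i^{-2j})
\end{array}
\]
\end{Rmk}

\begin{Rmk}\label{any}
Let $F$ be a finite extension of $\mathbb{Q}_2$. Then every finite \'etale $\kappa$-group $C$ killed by $2$ occurs as $\Phi$. To see this, embed the Galois module $C$ in a permutation module. Then $C$ becomes a group of sign vectors in $B\otimes A^{sh}=(A^{sh})^m$, for some finite \'etale $A$-algebra $B$. Take $L=W=B$ and $Q(v)=v^2$. Let $E\subset B$ be the descent of the span of the elements $u-1$ with $u\in C$. If $u$ is any sign vector with $u-1$ in this span, then reducing $(1-u)/2$ modulo $\pi$ shows that $u\in C$. Hence $\tilde G=C$.
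\end{Rmk}

\section{One quadratic form over a discrete valuation ring}

Let $A$ be any discrete valuation ring of residue characteristic $2$. Let $Q:L\to A$ be a quadratic form whose polar form $b$ is nondegenerate on $L_F$, and take $E=\End_A(L)$. Let $L^\sharp$ be the dual of $L$ with respect to $b$. For $i\in\mathbb{Z}$ put
\[
A_i=L\cap\pi^iL^\sharp,\qquad B_i=\{v\in A_i:Q(v)\in\pi^iA\}.
\]
By Lemma \ref{basechange}, the $B_i$ are lattices and commute with ind-smooth base change. We have $\pi B_i\subset B_{i+1}\subset B_i$ and $b(A_i,A_j)\subset\pi^{\max(i,j)}A$. Let $\bar q_i$ be the form $\pi^{-i}Q$ on $\bar B_i=B_i/\pi B_i$. It vanishes for $i<0$ and for large $i$. Over a perfect field, $\mathrm{SO}(\bar q_i)$ denotes the connected orthogonal group of the quotient of $\bar B_i$ by its quadratic radical.

A \emph{reflection of level $i$} is a map $r_v(w)=w-b(v,w)v/Q(v)$ with $v\in A_i$ and $\ord Q(v)=i$. One exists exactly when $\bar q_i\neq0$. We call $i$ a \emph{gap} if $Q$ takes no value of valuation $i$ on $A_{i+1}$. For a gap $i$ and $g\in\mathrm{O}(L)$, define
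\[
M_i=\pi^{i+1}L^\sharp/A_{i+1},\qquad \psi_i(g)=\len\bigl((g-1)M_i\bigr)\bmod 2 .
\]

\begin{Lem}\label{parity}
For each gap $i$, the map $\psi_i:\mathrm{O}(L)\to\Zt$ is a homomorphism.
\end{Lem}

We prove this in the Appendix.

Write $u\otimes w$ for the map $v\mapsto b(w,v)u$, and put $T_i=\pi^{-i}B_i\otimes B_i\subset\End_A(L)$. We have $(u\otimes w)^*=w\otimes u$ and $T_iT_j\subset T_{\min(i,j)}$. Also
\[
\n(\pi^{-i}u\otimes w)=\pi^{-i}Q(u)\,\tau(\pi^{-i}w\otimes w).
\]
So each $T_i$ is even, and so is $T'=\sum_iT_i$.

\begin{Lem}\label{wall}
The group $\mathrm{O}(L)$ is generated by the subgroups $\mathrm{O}(L)\cap(1+T_i)$.
\end{Lem}

\begin{proof}
The argument is that of \cite[Section 3]{CLL}, in a form valid over $A$. Let $g=1+x\in\mathrm{O}(L)$ with $x\neq0$. Put $\langle v,w\rangle=b(xv,w)$, so that $Q(xv)=-\langle v,v\rangle$. Let $\pi^{-i}A$ be the ideal generated by $\langle L^\sharp,L^\sharp\rangle$. Since $xL^\sharp\subset L^\sharp$, we get $\pi^ixL^\sharp\subset B_i$. The same holds for $x^*=g^{-1}-1$.

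A nonzero bilinear form over a field is nondegenerate on some line or plane. So we can choose one or two vectors $v_r\in L^\sharp$ such that the matrix $(\pi^i\langle v_r,v_s\rangle)$ is invertible over $A$. Let $p$ be the projection onto their $F$-span with kernel $\{v:\langle v,v_s\rangle=0\text{ for all }s\}$. Then, for some $c_{rs}\in A$,
\[
xp=\pi^{-i}\sum_{r,s} c_{rs}\,(\pi^ixv_r)\otimes(\pi^ix^*v_s)\in T_i .
\]
The map $g_1=1+x(1-p)$ preserves $L$, and $Q(g_1v)-Q(v)=\langle(1-p)v,pv\rangle=0$. So $g_1\in\mathrm{O}(L)$, and $g_1^{-1}g=1+g_1^{-1}xp\in1+T_i$. The rank of $g_1-1$ is smaller than that of $x$, and we conclude by induction.
\end{proof}

\begin{Thm}\label{single}
We have $\uG=G(T')$. Over any perfect extension of $\kappa$, the maximal reductive quotient of $\tilde G^\circ$ is $\prod_i\mathrm{SO}(\bar q_i)$. The group $\pi_0(\tilde G)$ is the constant group $(\Zt)^{\mathcal{C}}$, where
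\[
\mathcal{C}=\{i: \text{$Q$ takes a value of valuation $i$ on $A_i$, but not on $A_{i+1}$}\}.
\]
One reflection of each level $i\in\mathcal{C}$ gives a basis, and the $\psi_i$ generate the character group.
\end{Thm}

\begin{proof}
The first claim follows from Lemma \ref{sufficient}, by applying Lemma \ref{wall} to each $L_R$.

\emph{The reductive quotient.} Let $Y_i$ be the radical of the polar form of $\bar q_i$, and put $V_i=\bar B_i/Y_i$. We have $T'A_i\subset B_i$, and $T'$ is $*$-stable, so $T'$ acts on $V_i$. For $j\neq i$ we have $b(T_jB_i,B_i)\subset\pi^{i+1}A$, so $T_j$ acts as zero on $V_i$. The algebra $T_i$ induces all of $\End(V_i)$. Thus $T'\to\prod_i\End(V_i)$ is onto.

Let $x$ be in its kernel. For $v,w\in A_i$ we have $b(x^3v,w)=b(x(xv),x^*w)\in\pi^{i+1}A$. The images of the $A_i$ filter $L/\pi L$, and a Jordan splitting shows that $\pi^{-i}b$ is nondegenerate on the $i$-th graded piece. So $x$ is nilpotent on $L/\pi L$, and hence nilpotent modulo $\pi T'$. Therefore the simple factors of Section 4.1 are the nonzero algebras $\End(V_i)$.

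Now extend scalars to a perfect field. Restricting forms to $B_i$ and dividing by $\pi^i$ shows that $H_i$ is the space of quadratic forms on $V_i$, and that $\n_i(x)=\bar q_i\circ x$. When $V_i\neq0$ we have $J\bar B_i=Y_i$, so $i$ is bound exactly when $\bar q_i|_{Y_i}\neq0$. In both cases $G_i^\circ\cong\mathrm{SO}(\bar q_i)$. When $V_i=0$, the group $\mathrm{SO}(\bar q_i)$ is trivial. Theorem \ref{structure} gives the second claim, and it shows that $\pi_0(\tilde G)$ is commutative and killed by $2$.

\emph{The characters.} The integer $i$ is a gap exactly when the additive maps from $A_{i+1}$ to $F/\pi^iA$ and to $F/\pi^{i+1}A$ induced by $Q$ have the same kernel. By Lemma \ref{basechange}, the gaps do not change over an ind-smooth discrete valuation ring with uniformizer $\pi$. Lengths do not change either. So we may assume that $A=A^{sh}$. Constancy will follow, because reflections of every level in $\mathcal{C}$ exist over the original ring.

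For a component $c$ of $\tilde G$, let $R_c$ be the local ring of $\uG$ at its generic point, and let $\eta_c\in\mathrm{O}(L_{R_c})$ be the tautological point. If $g\in\mathrm{O}(L)$ reduces into $c$, translation by $g$ identifies $R_c$ with $R_1$, and $\eta_c$ with $g\eta_1$. By Lemma \ref{parity}, $\psi_i(g)=\psi_i(\eta_c)-\psi_i(\eta_1)$. Since $\mathrm{O}(L)\to\pi_0(\tilde G)$ is onto by Hensel's lemma, $\psi_i$ is a character of $\pi_0(\tilde G)$.

Let $r_v$ have level $j$. Let $v_0$ generate $L\cap Fv$, and put $j_0=\ord Q(v_0)$, so that $j_0\leq j$ and $j_0\equiv j \bmod 2$. Then $(r_v-1)M_i$ has length $\max(0,j_0-i-1)$. If $j_0\leq i<j$ and $i\equiv j \bmod 2$, the vector $\pi^{(i-j)/2}v\in A_{i+1}$ shows that $i$ is not a gap. So, for every gap $i$,
\begin{equation}\label{values}
\psi_i(r_v)=1\iff j>i\ \text{ and }\ j\equiv i \bmod 2 .
\end{equation}
Negative integers are gaps, so no reflection reduces into $\tilde G^\circ$.

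\emph{The generators.} Apply Section 4 to $T_i\otimes\bar\kappa=B\otimes B$, where $B=\bar B_i\otimes\bar\kappa$. Let $Y\subset B$ be the radical of the polar form, and let $Z$ be the kernel of $\bar q_i$ on $Y$. Admissible forms vanish on $Z\otimes B+B\otimes Z$, since $\n(u\otimes w)=0$ for $u\in Z$.

If $Y=Z$, this space is all of $P$, so $\Phi$ is trivial. Then there are two components if $\bar q_i\neq0$, and one otherwise. If $Y\neq Z$, choose $z\in Y$ with $\bar q_i(z)=1$. Then $P$ is spanned by that space and $z\otimes z$. An admissible form takes a value in $\mathbb{F}_2$ on $z\otimes z$, and the classical quotient is connected. So there are at most two components.

It follows that all reflections of level $i$ have the same class $s_i\in\pi_0(\tilde G)$. By Lemma \ref{wall}, these classes generate $\pi_0(\tilde G)$. If $j$ is not a gap, take $v\in A_{j+1}$ with $\ord Q(v)=j$. Then $r_v=r_{\pi v}$ gives $s_j=s_{j+2}$. So the $s_j$ with $j\in\mathcal{C}$ already generate.

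Finally, let $\mathcal{S}\subset\mathcal{C}$ be nonempty, with largest element $j$. Let $i$ be the largest gap with $i<j$ and $i\equiv j\bmod 2$. All elements of $\mathcal{S}$ are gaps, so \eqref{values} gives $\psi_i(\prod_{l\in\mathcal{S}}s_l)=1$. This proves the remaining claims.
\end{proof}

\section{Sums of squares with the regular action of a finite group}

Let $F$ be a finite extension of $\mathbb{Q}_2$, and let $\Gamma$ be a finite group. Take $L=A[\Gamma]$ and $Q(\sum x_\gamma\gamma)=\sum x_\gamma^2$. Let $E$ consist of the endomorphisms commuting with right translations, so that $E=A[\Gamma]$ acts by left multiplication. The adjoint involution is given by $\gamma^*=\gamma^{-1}$.

Let $s$ be the number of elements of order $2$ in $\Gamma$, and let $\Gamma^2$ be the subgroup generated by the squares. Decompose the algebra with involution $\kappa[\Gamma]/\mathrm{rad}$ into simple factors as $\kappa\times\prod_iD_i$, where the first factor belongs to the trivial module. With $k_i$ and $f_i$ as before, define $\epsilon_i$ as follows.
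\begin{itemize}
\item If $D_i=\mathrm{M}_m(k_i)\times \mathrm{M}_m(k_i)$, put $\epsilon_i=\prod_{j=1}^m(1-f_i^{-j})$.
\item If $D_i=\mathrm{M}_m(k_i')$ with $[k_i':k_i]=2$, put $\epsilon_i=\prod_{j=1}^m(1-(-f_i)^{-j})$.
\item If $D_i=\mathrm{M}_{2m}(k_i)$ and $\Gamma$ preserves a nondegenerate quadratic form of type $\pm$ on $k_i^{2m}$, put $\epsilon_i=2(1\mp f_i^{-m})\prod_{j=1}^{m-1}(1-f_i^{-2j})$.
\item If $D_i=\mathrm{M}_{2m}(k_i)$ and there is no such form, put $\epsilon_i=2\prod_{j=1}^{m}(1-f_i^{-2j})$.
\end{itemize}

\begin{Thm}\label{group}
These cases are exhaustive, and
\[
\beta_{\mathcal{L}}=2\,[\Gamma:\Gamma^2]\cdot f^{\ord(2)(\sharp\Gamma+3s+1)/2}\cdot\prod_i\epsilon_i .
\]
\end{Thm}

\begin{proof}
\emph{The model.} Let $T'$ be the ideal of elements whose augmentation lies in $2A$. It has a basis consisting of $-2$ and the $\gamma-1$ with $\gamma\neq1$. Each basis element has the form $u-1$ with $u$ an isometry, so it satisfies $\n=-\tau$. Hence $T'$ is even. Over a domain, an element with $u^*u=1$ has augmentation $\pm1$, so Lemma \ref{sufficient} applies.

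Both $K$ and $\mathfrak{g}$ are spanned by the elements $\gamma-\gamma^{-1}$. The form $\delta(\gamma)=2\sum_hx_hx_{\gamma h}$ has content $4$ if $\gamma$ has order $2$, and content $2$ otherwise. Different sets $\{\gamma,\gamma^{-1}\}$ involve different monomials. Hence
\[
N=\ord(2)\Bigl(1+2s+\frac{\sharp\Gamma-1-s}{2}\Bigr)=\ord(2)\,\frac{\sharp\Gamma+3s+1}{2}.
\]

\emph{The classical quotients.} The algebra $\bar T=T'\otimes\kappa$ is the product of the augmentation ideal of $\kappa[\Gamma]$ and a line $\kappa\zeta$ with zero multiplication, where $\zeta$ is the class of $-2$. So its simple factors are the $D_i$. The description of $K$ gives $K_i=\mathrm{Alt}_i$. Thus each $D_i$ with center $k_i$ falls under case (2) of Section 4.1, and the list is exhaustive.

If such an $i$ is free, then $\Gamma$ preserves $q_i$. Conversely, suppose that $\Gamma$ preserves a nondegenerate form $q'$ on $V_i$. After scaling, its polar form is $b_i$. The quadratic maps $\n_i$ and $x\mapsto q'\circ x_i$ have the same polar form and agree on our basis. So they are equal, and $\n_i(J)=0$. Thus the bound indices are exactly those of the fourth kind. By Theorem \ref{density} and Remark \ref{table}, it remains to prove that
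\begin{equation}\label{phigroup}
\sharp\Phi(\kappa)=2\,[\Gamma:\Gamma^2]\cdot2^{\sharp\{i\text{ bound}\}} .
\end{equation}

\emph{Two families of admissible forms.} Extend scalars to $\bar\kappa$, and let $i$ now run over the bound factors over $\bar\kappa$.

For a homomorphism $\chi:\{\pm1\}\times\Gamma\to\mathbb{F}_2$, define a linear form on $\bar T$ by $\ell_\chi(\gamma-1)=\chi(\gamma)$ and $\ell_\chi(\zeta)=\chi(-1)$. It kills $\bar T^2$ and $K$. So $\ell_\chi=\lambda\tau$ with $\lambda\n$ additive. The equality $\lambda\n=\ell_\chi^2$ holds on our basis, and hence everywhere. Thus $\ell_\chi|_P$ is admissible. As $\chi$ runs over a basis of the characters, the $\ell_\chi$ form a basis of the dual of $\bar T/\bar T^2$.

For bound $i$, write $V_i\oplus\bar\kappa z$ for the space with form $q_i(v)+t^2$. Embed it as $z^\perp$ in a nondegenerate quadratic space $\hat V$ of dimension $\dim V_i+2$. By Witt's theorem, every isometry of $z^\perp$ has exactly two extensions to $\hat V$. They differ by the reflection in $z$, so exactly one lies in $\mathrm{SO}(\hat V)$. Hence $\varphi_i|_\Gamma$ lifts to $\mathrm{SO}(\hat V)$. This gives a $*$-homomorphism $x\mapsto\hat x$ from $\bar T$ to $\End(\hat V)$, with $\hat\zeta=0$.

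This homomorphism carries $K$ into the kernel of $\tau$, so it is compatible with $\tau$. It is compatible with $\n$ on our basis, and hence everywhere. For $x\in P$, both $\hat x$ and $\hat x^*$ kill $z^\perp$, so $\hat x=\ell_i(x)\,z\otimes z$ for a linear form $\ell_i$. Since $\n(z\otimes z)=\tau(z\otimes z)\neq0$, the form $\ell_i$ is admissible.

Put $T_{00}=(1-e)\bar T(1-e)\subset P$ and $T_{01}=(1-e)\bar Te$. Choose $z'\in\hat V$ pairing to $1$ with $z$. For $x\in T_{01}$, the vector $\hat x^*z'$ lies in $z^\perp$, and its component in $V_i$ is dual to $\nu_i(x)$. So, if $b_i^\vee$ is the form on $V_i^\vee$ dual to $b_i$,
\begin{equation}\label{pairing}
\ell_i(xy^*)=b_i^\vee(\nu_i(x),\nu_i(y))\qquad(x,y\in T_{01}).
\end{equation}
The $\ell_\chi$ vanish on these products, and $\bar T=T_{00}+\bar T^2$. Hence the $\ell_i$, together with the $\ell_\chi$ for $\chi$ in a basis, are linearly independent on $P$.

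\emph{There are no other admissible forms.} Let $\ell$ be admissible. An element $x\in T_{01}$ lies in $P$ when $\nu(x)=0$. So, by Lemma \ref{characters}, $\ell(xy^*)$ is a bilinear function of $\nu(x),\nu(y)\in\bigoplus_i V_i^\vee$. For this pairing, the adjoint of the action of $w\in\bar T/J$ is the action of $w^*$. By Schur's lemma, the pairing is a linear combination of the $b_i^\vee$.

Subtract from $\ell$ the corresponding combination of the $\ell_i$. By \eqref{pairing} and Lemma \ref{characters}, the difference kills
\[
eP+Pe+T_{00}^2+T_{01}T_{01}^*=P\cap\bar T^2 ,
\]
so it is a combination of the $\ell_\chi$. Thus $\ell=\sum c_\alpha\ell_\alpha$ in terms of our independent admissible forms. Admissibility says that $\sum(c_\alpha+c_\alpha^2)\ell_\alpha^2=0$, so every $c_\alpha$ lies in $\mathbb{F}_2$.

We have found a basis of the character group of $\Phi$. The Galois group fixes the $\ell_\chi$. The construction of $\ell_i$ can be made over the field of definition of the factor, so the Galois group permutes the $\ell_i$ as it permutes the factors. This proves \eqref{phigroup}.
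\end{proof}

\begin{Exa}
If $\Gamma$ is a $2$-group, the product is empty. Over $\mathbb{Z}_2$, the theorem gives $\beta_{\mathcal{L}}=4$, $32$ and $12$ for the cyclic groups of orders $1$, $2$ and $3$, and $\beta_{\mathcal{L}}=2^9$ for the quaternion group of order $8$.
\end{Exa}

\section{Appendix: Proof of Lemma \ref{parity}}

Put $M=M_i$, $m=\len M$, $Q'=\pi^{-i-1}Q$ and $b'=\pi^{-i-1}b$. Then $b'$ induces a perfect pairing $M\times M\to F/A$. The set $\mathfrak{a}=Q'(A_{i+1})+A$ is an additive group, and $Q'$ induces a map $M\to F/\mathfrak{a}$. Since $i$ is a gap,
\begin{equation}\label{gap}
\mathfrak{a}\cap\pi^{-1}A=A .
\end{equation}

Equip $M\oplus M$ with the difference of the two copies of $b'$, and likewise for $Q'$, keeping the same letters. For $g,h\in\mathrm{O}(L)$, let $X$, $Y$, $Z$ be the graphs of $1$, $g$, $gh$. Each is its own orthogonal complement, and $Q'$ vanishes on each. Consider
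\[
\Omega=\bigl(Z\cap(X+Y)\bigr)\big/\bigl((X\cap Z)+(Y\cap Z)\bigr).
\]
The orthogonal complement of $Z\cap(X+Y)$ is $Z+(X\cap Y)$. Writing $|\cdot|$ for length, we deduce that
\[
|\Omega|=m-|X\cap Y|-|Y\cap Z|-|X\cap Z|+2\,|X\cap Y\cap Z| .
\]
The three pairwise intersections are isomorphic to the kernels of $g-1$, $h-1$ and $gh-1$ on $M$. Hence
\[
|\Omega|\equiv\psi_i(g)+\psi_i(h)+\psi_i(gh)\pmod 2,
\]
and we must show that $|\Omega|$ is even.

Let $z=x+y$ and $z'=x'+y'$ lie in $Z$, with $x,x'\in X$ and $y,y'\in Y$. Put $[z,z']=b'(x,y')=b'(x,z')$. This does not depend on the decompositions. It is skew-symmetric, because $b'(z,z')=0$. An element $z$ lies in its radical exactly when $x\in Z+(X\cap Y)$, that is, when $z\in(X\cap Z)+(Y\cap Z)$. So we have a perfect pairing on $\Omega$. Since $Q'$ vanishes on $x$, $y$ and $z$, we have $[z,z]\in\mathfrak{a}/A$.

If $\Omega\neq0$, choose $w\neq0$ in $\Omega$ with $\pi w=0$. Then $[w,w]=0$ by \eqref{gap}. The module $w^\perp/Aw$ has length $|\Omega|-2$. It again carries a perfect skew-symmetric pairing with diagonal values in $\mathfrak{a}/A$. By induction, $|\Omega|$ is even. \qed

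\end{document}
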